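\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\begin{document}

\title{Non-uniqueness for KDNLS on the real line below $H^{1/2}$ via a cascade of wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the dissipative kinetic derivative nonlinear Schr\"odinger equation (KDNLS) is ill-posed in $H^s(\R)$ for every $0\le s<1/2$.
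At a dense set of initial data, the solution map has no continuous extension, even with values in distributions.
Each of these data with small $L^2$ norm gives rise to a continuum of solutions, all of which are strong limits of smooth solutions.
In contrast, the same equation is known to be well-posed in $H^s(\mathbb{T})$ for $s>1/4$, and the equation without the kinetic term in $L^2(\R)$.
\end{abstract}

\section{Introduction}

This article concerns the Cauchy problem for the kinetic derivative nonlinear Schr\"odinger equation (KDNLS) on the real line:
\begin{equation}\label{kdnls}
\p_tu=i\p_x^2u+\alpha\p_x\big(|u|^2u\big)+\beta\p_x\big(H(|u|^2)u\big),\qquad t>0,\quad x\in\R .
\end{equation}
Here $H$ is the Fourier multiplier with symbol $-i\sgn\xi$, and the constants $\alpha\in\R$ and $\beta<0$ are fixed.
The scaling $u\mapsto r^{1/2}u(r^2t,rx)$ makes $L^2$ the critical space, and smooth solutions obey the dissipation law
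\begin{equation}\label{mass}
\|u(t)\|_{L^2}^2+|\beta|\int_0^t\big\||\p_x|^{1/2}|u|^2\big\|_{L^2}^2\,d\tau=\|u(0)\|_{L^2}^2 .
\end{equation}

The periodic problem is globally well-posed in $H^s(\mathbb{T})$ for $s>1/4$, by the work of Kishimoto and Tsutsumi \cite{KT23,KT-gauge}.
Their construction of solutions uses a parabolic effect which is specific to the circle.
On $\R$, we shall rely on the following two results.
\begin{enumerate}
\item[(A)] (Kishimoto and Lee \cite[Theorems 1.1, 1.2]{KL}.) The problem is globally well-posed in $H^2(\R)$, and higher regularity persists. In particular, every datum in $H^\infty$ has a unique solution in $C([0,\infty);H^\infty)$, which we call a \emph{smooth solution}.
\item[(B)] (Kishimoto and Tsutsumi \cite[Theorem 1.1]{KT23}.) For $\sigma>1/4$ there are $\delta_\sigma,C>0$ such that every smooth solution with $\|u(0)\|_{H^\sigma}\le\delta_\sigma$ satisfies $\|u\|_{L^\infty([0,1];H^\sigma)}\le C\|u(0)\|_{H^\sigma}$.
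\end{enumerate}
Local well-posedness is known for $s>1$ (see the introduction of \cite{KL}), and Rial \cite{R02} constructed global weak solutions in $L^2$.

In view of (B) and the periodic theory, it is natural to ask whether \eqref{kdnls} is well-posed in $H^s(\R)$ for $s>1/4$, or even in $L^2(\R)$.
Related equations point the same way.
The derivative NLS ($\beta=0$) is globally well-posed in $L^2(\R)$ \cite{HKNV}, and so are, for small data, the intermediate NLS and the Calogero--Moser derivative NLS \cite{H26}.
We show that the answer is negative, however small $|\beta|$ and the data may be.

\begin{theorem}\label{thm:main}
Let $\alpha\in\R$, $\beta<0$ and $0\le s<1/2$.
There exist a dense set $\mathcal{X}\subset H^s(\R)$ and $\delta>0$ such that every $u_0\in\mathcal{X}$ has the following properties.
\begin{enumerate}
\item[(i)] There is a sequence in $C_0^\infty(\R)$ converging to $u_0$ in $H^s$ for which the corresponding smooth solutions do not converge in $\mathcal{D}'((0,T)\times\R)$ for any $T>0$.
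\item[(ii)] If $\|u_0\|_{L^2}\le\delta$, there are $T>0$ and distributional solutions $u^\zeta\in C([0,T];H^s)$, $\zeta\in\mathbb{C}$, of \eqref{kdnls} with $u^\zeta(0)=u_0$, no two of which agree on any interval $[0,T']$, $T'>0$.
Each $u^\zeta$ is a limit of smooth solutions in $C([0,T];H^s)$ and satisfies \eqref{mass}.
\end{enumerate}
\end{theorem}

The proof is a construction with infinitely many wave packets, at frequencies $N_1\ll N_2\ll\cdots$.
It combines two effects of the kinetic term.
The first is \emph{amplification}.
A weak wave of frequency about $N$ (the signal), lying inside a wave $P$ of slightly higher frequency (the pump), grows at the rate $|\beta|N|P|^2$.
For an expanding pump of mass $N^{-1+\varepsilon}$ we can make this rate $\gamma/t$, with $\gamma$ as large as we like.
The second is \emph{conversion}.
When the signal meets two suitable auxiliary waves, a six-wave resonance produces a much weaker signal at the next lower frequency, which is amplified in its turn.
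The $k$-th conversion takes place at a time $t_k$, and $t_k\to0$ as $k\to\infty$.
Thus every signal is created by an earlier one, and none is present at $t=0$.
The datum $u_0$ contains the pumps and the auxiliary waves, while the common amplitude $\zeta$ of the signals remains free.

Several ingredients have antecedents.
An infinite cascade from high to low frequencies was used by Coiculescu and Palasek \cite{CP} to prove non-uniqueness for the Navier--Stokes equations.
Our approximate solutions are multiphase WKB expansions (cf.\ \cite{CDS}), and we follow Grenier \cite{G00} in compensating for a crude stability estimate by an expansion of high order.
The resonant set $\{0,1,3,4\}$ appears in the work of Gr\'ebert and Thomann \cite{GT12} on the quintic NLS.

\begin{remark}
(i) Non-unique weak solutions of other dispersive equations have been constructed, e.g., in \cite{C05,GMPR}.
Since the solutions in Theorem~\ref{thm:main} are strong limits of smooth solutions of the unforced equation, well-posedness cannot be restored by imposing an auxiliary space-time norm.

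(ii) Both the rate of amplification and the coefficient \eqref{coefficient} of the resonance vanish when $\beta=0$, in agreement with \cite{HKNV}.

(iii) The pumps are not bounded in $H^{1/2}$, and we make no claim for $s\ge1/2$.
Our data are $C^\infty$ functions; their high frequencies are located near $x=-\infty$.
\end{remark}

The article is organized as follows.
In Section~\ref{sec:beams} we introduce the wave packets, deduce Theorem~\ref{thm:main} from three propositions, and prepare some basic estimates.
The approximate solutions are constructed in Section~\ref{sec:approx}.
Section~\ref{sec:energy} contains the stability estimate and the passage to the limit.

\section{Beams, amplitude classes}\label{sec:beams}

\subsection{Definition of beams}

Put $\K:=\alpha+\beta H$ and $z:=\alpha-i\beta$, so that the symbol of $\K$ equals $z$ for $\xi>0$ and $\bar z$ for $\xi<0$.
We fix $\sigma$, $A$, $\gamma$ with
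\[
\max\{s,\tfrac7{16}\}<\sigma<\tfrac12,\qquad A\ge\frac{300|z|}{|\beta|},\qquad \frac3A<1-2\sigma,\qquad \gamma:=\frac{A^2(7A-2)}{A-1}\le8A^2 .
\]
Two more constants will be chosen in Section~\ref{sec:approx}: an integer $W\geq4$ depending only on $A$, and then a large number $N_0$.
We set $N_k:=N_0^{A^k}$ for $k\in\mathbb{Z}$, $m_0:=1$, and for $k\ge1$
\[
t_k:=\frac1{N_{k-2}},\qquad D_k:=\frac{N_k-N_{k-1}}4,\qquad d_k:=N_{k-1}^2,\qquad m_k:=\frac{N_{k-1}^3}{N_k}.
\]
The exponent $\gamma$ is chosen so that
\begin{equation}\label{gain}
(t_{k-1}/t_k)^\gamma=N_k^7N_{k-1}^{-2}.
\end{equation}
The time interval $(0,t_1/2]$ is the union of $I_k:=I_k'\cup I_k''$, $k\ge2$, where
\[
I_k':=(t_k/2,2t_k],\qquad I_k'':=(2t_k,t_{k-1}/2].
\]
We also use the intervals $J_k\subset\tilde J_k\subset I_k'$ given by
\[
J_k:=\{|t-t_k|\le N_{k-2}/N_k\},\qquad \tilde J_k:=\{|t-t_k|\le N_k^{-2/3}\}.
\]
Implicit constants never depend on $t$, $x$, $k$ or the beams defined below.
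Unless otherwise stated, they may depend on the other parameters, including $N_0$ and $\zeta$.
A bound by $t^{r-}$ means a bound by $C_\varepsilon t^{r-\varepsilon}$ for every $\varepsilon>0$.
On $I_k$ we have
\begin{equation}\label{poly}
t^{-1}\le2N_{k-2},\qquad N_k\le t^{-A^3},\qquad C^k+\log N_k\lesssim t^{0-}.
\end{equation}

A \emph{beam} $\nu$ consists of a real phase $\phi_\nu$ solving $\p_t\phi_\nu+(\p_x\phi_\nu)^2=0$ and a \emph{tube} $T_\nu$ in the $(t,x)$-plane.
We write
\[
\xi_\nu:=\p_x\phi_\nu,\qquad \p_\nu:=\p_t+2\xi_\nu\p_x .
\]
The integral curves of $\p_\nu$, called rays, are straight lines on which $\xi_\nu$ is constant.
Each tube is a union of rays.

\begin{definition}
There is one beam $o$ of level $0$, with $\phi_o=0$ and $T_o=\{|x|\le N_0\}$.
Starting from $X_0(t):=2N_0t$ and $\phi_0:=N_0x-N_0^2t$, define for $j\ge1$
\begin{align*}
X_{j,n}(t)&:=X_{j-1}(t)+2nD_j(t-t_j),& X_j&:=X_{j,4},\\
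\phi_{j,n}&:=\phi_{j-1}+nD_j\big(x-X_{j-1}(t)\big)-n^2D_j^2(t-t_j),& \phi_j&:=\phi_{j,4}.
\end{align*}
The beams of level $j\ge1$ are the following.
\begin{itemize}
\item The \emph{plane beams} $(j,n)$, $1\le|n|\le W$, with phase $\phi_{j,n}$, frequency $N_{j-1}+nD_j$ and tube $|x-X_{j,n}(t)|\le W$.
We call $S_j:=(j,4)$ the \emph{signal}; its frequency is $N_j$.
\item The \emph{pump} $P_j$, with phase $\phi_j+\frac14(t+t_{j+1})y_j^2$, frequency $N_j+y_j/2$ and tube $y_j^-\le y_j\le y_j^+$, where
\[
y_j:=\frac{x-X_j(t)+d_j}{t+t_{j+1}},\qquad y_j^-:=\frac{4d_j}{t_j},\qquad y_j^+:=\frac{d_j}{4t_{j+1}}=\frac{N_{j-1}^3}4 .
\]
\end{itemize}
\emph{On $I_k$ we consider only the beams of level at most $k$.}
There we also write $(k,0):=S_{k-1}$, and call $(k,n)$, $|n|\le W$, the \emph{lattice beams}.
\end{definition}

\subsection{Proof of the main theorem}

The theorem follows from the three propositions below.
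The first is proved in Section~\ref{sec:approx}, and the other two in Section~\ref{sec:energy}.

\begin{proposition}\label{prop:approx}
Let $f\in C_0^\infty(\R)$ and $\varepsilon>0$.
If $N_0$ is large, there exist $u_0$ with $\|u_0-f\|_{H^\sigma}<\varepsilon$ and functions $U=U^\zeta$ on $(0,t_1/2]\times\R$, $\zeta\in\mathbb{C}$, as follows.
\begin{enumerate}
\item[(i)] On each $I_k\times\R$, $U$ is smooth up to the boundary and has bounded support. With $F:=\p_tU-i\p_x^2U-\p_x(\K(|U|^2)U)$,
\[
\sup_{t\in I_k}\|F(t)\|_{L^2}\lesssim N_{k+1}^{-1},\qquad \|U(t_k/2+0)-U(t_k/2)\|_{L^2}\lesssim m_{k+1}^{1/2}.
\]
\item[(ii)] $U(t_k/2+0)\to u_0$ in $H^\sigma$ as $k\to\infty$.
\item[(iii)] If $\zeta\ne\zeta'$, then $\|U^\zeta(t)-U^{\zeta'}(t)\|_{L^2}\ge N_k^{-2}$ for $2t_k<t<3t_k$ and all large $k$.
\end{enumerate}
\end{proposition}

Let $u_K^\zeta$ be the smooth solution with $u_K^\zeta(0)=U^\zeta(t_K/2+0)$.

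\begin{proposition}\label{prop:stability}
For each $\zeta$ there is $k_0$ such that
\[
\|u_K^\zeta(t-t_K/2)-U^\zeta(t)\|_{L^2}\le N_k^{-3},\qquad t\in I_k,\quad k_0\le k\le K.
\]
\end{proposition}

\begin{proposition}\label{prop:compact}
Let $u_K$ be smooth solutions, bounded in $L^\infty([0,T];H^\sigma)$, whose initial data converge in $L^2$.
Then a subsequence converges in $C([0,T];H^s)$ to a distributional solution of \eqref{kdnls} satisfying \eqref{mass}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{X}$ be the set of all $u_0$ given by Proposition~\ref{prop:approx}; it is dense in $H^s$.
By \eqref{mass}, the sequence $(u_K^\zeta)_K$ is bounded in $L^\infty_tL^2_x$.
By Proposition~\ref{prop:stability}, each of its weak-$*$ limit points $u^\zeta$ satisfies $\|u^\zeta(t)-U^\zeta(t)\|_{L^2}\le N_k^{-3}$ for a.e.\ $t\in I_k$ and large $k$.
Proposition~\ref{prop:approx} (iii) then shows that $u^\zeta$ and $u^{\zeta'}$ differ on every interval $(0,T')$ if $\zeta\neq\zeta'$.
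Interlacing the sequences for $\zeta=0$ and $\zeta=1$, we obtain (i).

Suppose that $\|u_0\|_{L^2}\le\delta:=\delta_\sigma/2$.
For a small $r>0$ we have $\|r^{1/2}u_0(r\,\cdot)\|_{H^\sigma}<\delta_\sigma$.
By (B) and scaling, $(u_K^\zeta)_K$ is bounded in $L^\infty([0,r^2];H^\sigma)$.
Hence (ii) follows from Proposition~\ref{prop:compact}, with $T=r^2$.
\end{proof}

\subsection{Geometry of the tubes and estimates along rays}

The time derivatives of amplitudes will be measured by
\[
\lambda:=N_k\quad\text{on }I_k',\qquad \lambda:=N_{k-2}^3\quad\text{on }I_k''.
\]
Note that $\lambda\ge t^{-1}$.

\begin{lemma}\label{lem:geometry}
If $N_0$ is large in terms of $A$ and $W$, the following hold, with constants depending only on $W$.
Distances are taken in $x$ at a fixed time.
\begin{enumerate}
\item[(i)] If $|t-t_j|\ge N_j^{-2/3}$, a tube of level $j$ has distance $\gtrsim N_j|t-t_j|$ from any other tube of level $\le j$, except for the pair $\{P_j,S_j\}$.
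\item[(ii)] The tubes of $P_j$ and $S_j$ have distance $\gtrsim d_j$ unless $2t_{j+1}<t<t_j/3$.
\item[(iii)] On $I_k''$, only the tubes of $P_{k-1}$ and $S_{k-1}$ meet.
On $I_k'\setminus J_k$, no point lies in three tubes, and $|\xi_\nu-\xi_{\nu'}|\sim N_k$ where two tubes meet.
On $J_k$, only lattice tubes meet, and they have distance $\gtrsim t_k^{-2}$ from all other tubes.
Two lattice tubes meet only for $|t-t_k|\le W/D_k$.
\item[(iv)] $|\xi_\nu(t,x)-\xi_{\nu'}(t,x')|\lesssim\lambda(1+|x-x'|)$ for $(t,x)\in T_\nu$, $(t,x')\in T_{\nu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tubes of level $<j$ lie within $N_{j-1}^{3/2}$ of $X_{j-1}(t)$, and $T_{P_j}$ lies within $N_{j-1}^3\ll N_j^{1/3}$ of $X_j(t)$.
So the identity $X_{j,n}-X_{j,n'}=2(n-n')D_j(t-t_j)$ gives (i), and also the last claim of (iii).
On $T_{P_j}$ we have
\begin{equation}\label{pumpposition}
x-X_j(t)=(t+t_{j+1})y_j-d_j .
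\end{equation}
The first term on the right is at most $3d_j/4$ if $t\le2t_{j+1}$, and at least $4d_j/3$ if $t\ge t_j/3$.
This proves (ii).

By (i) and (ii), the claim on $I_k''$ in (iii) holds, and the tubes of level $<k$ are disjoint on $I_k'$.
A plane tube of level $k$ can meet one of them only if $|t-t_k|\lesssim N_{k-1}^{3/2}/N_k$.
At such times, which include $J_k$, all tubes but $T_{P_k}$ are within $O(N_{k-1}^{3/2})\ll d_k$ of $X_k(t)$, and so have distance $\gtrsim d_k$ from $T_{P_k}$.
This excludes triple points outside $J_k$.
Of two beams meeting on $I_k'$ at least one has level $k$, and the pair is not $\{P_k,S_k\}$; hence their frequencies differ by $\sim N_k$.
On $J_k$, the lattice tubes stay within $O(N_{k-2})$ of $X_{k-1}(t)$, while the other tubes of level $<k$ are at distance $\gtrsim d_{k-1}=t_k^{-2}$ from it.
This proves (iii).

Claim (iv) is trivial on $I_k'$.
On $I_k''$, the pair $\{P_j,S_j\}$ with $j<k$ satisfies $|\xi_\nu-\xi_{\nu'}|\le y_j^+\le\lambda$.
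In all other cases $|\xi_\nu-\xi_{\nu'}|\lesssim|x-x'|/t$.
This is clear if $\nu=\nu'$, follows from \eqref{pumpposition} for $\{P_k,S_k\}$, and from (i) otherwise.
\end{proof}

\begin{definition}
Let $g$ be a function on $T_\nu$, smooth up to the boundary on each $I_k$.
We write $g=\cO_\nu(w)$ if
\[
|\p_x^p\p_\nu^qg|\lesssim_{p,q}t^{0-}\lambda^qw\quad\text{on }T_\nu\qquad(p,q\ge0).
\]
\end{definition}

These classes are compatible with products.
Since $\p_\nu-\p_{\nu'}=2(\xi_\nu-\xi_{\nu'})\p_x$ and $|\p_x\xi_\nu|\le t^{-1}$, Lemma~\ref{lem:geometry} (iv) shows that $\cO_\nu$ and $\cO_{\nu'}$ agree on $T_\nu\cap T_{\nu'}$.
We usually omit the subscript.

The backward flow along rays is affine in $x$ with slope at most $1$.
Therefore, if $\p_\nu g=G$ and $g|_{t=0}=0$, then
\begin{equation}\label{transport}
|\p_x^pg(t,x)|\le\int_0^t|\p_x^pG|\,d\tau,\qquad \p_\nu^qg=\p_\nu^{q-1}G\quad(q\ge1),
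\end{equation}
where the integral is taken along the ray through $(t,x)$.

To describe the action of $H$, we put
\[
E_{\nu'}(t,x):=\int_{\{x':(t,x')\in T_{\nu'}\}}\frac{dx'}{1+|x-x'|}\lesssim t^{0-}.
\]

\begin{lemma}\label{lem:hilbert}
Let $\rho$ be smooth and supported in $T_{\nu'}$, with $\rho=\cO_{\nu'}(w(t))$.
Then $\rho$ and $H\rho$ are $\cO_\nu(wE_{\nu'})$ for every beam $\nu$.
\end{lemma}

\begin{proof}
All tubes have width at least $1$, so $E_{\nu'}\gtrsim1$ within distance $2$ of $T_{\nu'}$.
Put $e:=2\xi_\nu(t,x)-2\xi_{\nu'}(t,x')$.
For $x'=x-y$, $|y|\le2$, we have $\p_\nu[\rho(t,x-y)]=(\p_{\nu'}\rho+e\p_x\rho)(t,x-y)$ and $|e|\lesssim\lambda$.
Hence $\rho(t,x-y)$ and its $y$-derivative are $\cO_\nu(wE_{\nu'})$ uniformly in $|y|\le2$.
This treats $\rho$ itself and the part of the kernel of $H$ supported in $|y|\le2$.

The remaining kernel $Q$ is smooth, with $|Q^{(p)}(y)|\lesssim(1+|y|)^{-1-p}$, and
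\[
\p_\nu\int Q(x-x')\rho(t,x')\,dx'=\int\Big[eQ'(x-x')\rho+Q(x-x')(\p_{\nu'}+2\p_x\xi_{\nu'})\rho\Big]dx'.
\]
As $e$ is constant when $x$ and $x'$ move along their rays, iteration produces only the kernels $e^qQ^{(q)}$.
By Lemma~\ref{lem:geometry} (iv), these and their $x$-derivatives are $O(\lambda^q(1+|x-x'|)^{-1})$.
\end{proof}

We next assign a weight $w_\nu(t)\le1$ to each beam.
On $I_k$, for $1\le j\le k$,
\begin{equation}\label{weights}
\begin{gathered}
w_o:=1,\qquad w_{P_j}:=\big(N_j(t+t_{j+1})\big)^{-1/2},\qquad w_{j,1}=w_{j,3}:=N_j^{-1},\\
w_{S_k}:=N_k^{-1},\qquad w_{S_{k-1}}:=t^{-1/2}N_{k-1}N_k^{-7}(t/t_k)^\gamma\le t^{-1/2}N_{k-1}^{-1},\\
w_{k,n}:=N_k^{-5}\quad(n\ne0,1,3,4).
\end{gathered}
\end{equation}
All other weights are zero.
The weight of $S_{k-1}$ exceeds the true size of this signal by the factor $t^{-1/2}$, which will make our iteration a contraction.

For $\nu$ of level $j\ge1$, let $\cB(\nu)$ consist of $P_j$ and all beams of level $<j$, and let $\cB(o):=\emptyset$.
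These are the beams that act on $\nu$ at leading order, since \eqref{weights} gives
\begin{equation}\label{weak}
N_jw_{\nu'}^2\lesssim1\qquad\text{for }\nu'\notin\cB(\nu).
\end{equation}

\begin{lemma}\label{lem:ray}
Let $\nu$ have level $j$, let $\nu'\in\cB(\nu)$ have level $j'$, and put $E_{\nu\nu'}:=N_jw_{\nu'}^2E_{\nu'}$.
On $T_\nu$ and along its rays, respectively,
\[
E_{\nu\nu'}\lesssim t^{0-}\min\{N_j,\lambda\},\qquad \int_0^t\tau^{0-}E_{\nu\nu'}\,d\tau\lesssim t^{0-}.
\]
If $j'<j$ or $\nu\notin\{P_j,S_j\}$, then moreover
\begin{equation}\label{transversal}
\int_0^t\tau^{0-}E_{\nu\nu'}\,d\tau\lesssim t^{0-}m_{j'},\qquad \int_0^tN_jw_{\nu'}^2\mathbf{1}_{T_{\nu'}}\,d\tau\lesssim m_{j'} .
\end{equation}
\end{lemma}

\begin{proof}
The bound by $t^{0-}N_j$ is clear.
It shows that $\tau\le tN_j^{-2}$ contributes $\lesssim t^{0-}N_j^{-1}$ to the integrals of $\tau^{0-}E_{\nu\nu'}$; for larger $\tau$ we have $\tau^{0-}\lesssim t^{0-}$ by \eqref{poly}.
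If $\nu'=P_j$, the first two claims follow from $E_{\nu\nu'}\lesssim t^{0-}(t+t_{j+1})^{-1}$.

In the cases covered by \eqref{transversal}, the measure $w_{\nu'}^2dx'$, written in terms of the rays of $\nu'$, is dominated by a time-independent measure of mass $\lesssim m_{j'}$.
A ray of $\nu$ and a ray of $\nu'$ have constant relative speed $\sim N_j$.
They cross at most once, and $\int_0^t(1+|x-x'|)^{-1}d\tau\lesssim N_j^{-1}\log N_j$.
This gives \eqref{transversal}.
Finally, if $j'<j$ and $t\in I_k''$, Lemma~\ref{lem:geometry} (i) gives $E_{\nu\nu'}\lesssim|t-t_j|^{-1}\lesssim\lambda$.
\end{proof}

\section{Construction of the approximate solutions}\label{sec:approx}

In this section we prove Proposition~\ref{prop:approx}.
We assume $\operatorname{supp}f\subset[-N_0,N_0]$.

\subsection{A reduction to amplitude equations}

For a real phase $\psi$, put $\Omega_\psi:=\p_t\psi+(\p_x\psi)^2$ and $L_\psi:=\p_t+2\p_x\psi\,\p_x+\p_x^2\psi$.
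Then
\[
(\p_t-i\p_x^2)(ae^{i\psi})=\big(i\Omega_\psi a+L_\psi a-i\p_x^2a\big)e^{i\psi}.
\]
We look for $U$ in the form
\begin{equation}\label{ansatz}
U=\sum_\nu a_\nu e^{i\phi_\nu}+\sum_\psi b_\psi e^{i\psi},
\end{equation}
where $a_\nu$ is supported in $T_\nu$, and $\psi$ runs over the following \emph{harmonics} on $I_k$.

\smallskip\noindent
\textbf{Type I.} $\psi=h\phi_\nu+(1-h)\phi_{\nu'}$, where $2\le h\le W$ and $\nu\ne\nu'$ are not both lattice beams.
The amplitude is supported in $T_\nu\cap T_{\nu'}$, and $\Omega_\psi=h(h-1)(\xi_\nu-\xi_{\nu'})^2$.
We set
\[
w_\psi:=N_k^{-1}\min\{w_\nu,w_{\nu'}\}\quad\text{on }I_k',\qquad w_\psi:=t\,w_{S_{k-1}}\quad\text{on }I_k''.
\]

\noindent
\textbf{Type II.} $\psi=\phi_\nu+hD_k^2(t-t_k)$, where $1\le|h|\le W$.
The amplitude is supported in $T_\nu\cap\{|t-t_k|\le W/N_k\}$, and $\Omega_\psi=hD_k^2$.
We set
\[
w_\psi:=N_k^{-4}\quad\text{if $\nu$ is a lattice beam},\qquad w_\psi:=N_k^{-3}w_\nu\quad\text{otherwise}.
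\]

By Lemma~\ref{lem:geometry} (iii), type I occurs only outside $J_k$, and type II only in $J_k$.
As $y_{k-1}^-\ge N_{k-2}^2$, we have on the respective supports
\begin{equation}\label{omega}
\Omega_\psi^{-1}=\cO(N_k^{-2})\quad\text{on }I_k',\qquad \Omega_\psi^{-1}=\cO(N_{k-2}^{-4})\quad\text{on }I_k''.
\end{equation}
In both cases $\Omega_\psi^{-1}=\cO(t/\lambda)$.

Write $a_\psi$ for the amplitude of any phase $\psi$ in \eqref{ansatz}.
If $\chi=\psi_1-\psi_2$, then either $\p_x\chi\equiv0$, or $\p_x\chi$ has constant sign and $|\p_x\chi|\gtrsim t^{-2}$ on the support of $a_{\psi_1}\overline{a_{\psi_2}}$.
We put $\K_\chi:=\K$ in the first case and $\K_\chi:=\alpha-i\beta\sgn\p_x\chi$ in the second, and define
\begin{equation}\label{N}
\cN_\psi:=(i\p_x\psi+\p_x)\sum_{\psi_1-\psi_2+\psi_3=\psi}\K_{\psi_1-\psi_2}\big(a_{\psi_1}\overline{a_{\psi_2}}\big)a_{\psi_3}.
\end{equation}
We call a term \emph{nonlocal} in the first case and \emph{local} in the second.

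No new kind of phase appears in \eqref{N}.
Outside $J_k$, nonlocal terms have $\psi_1=\psi_2$, and local terms involve only two beams.
In $J_k$, nonlocal terms have $\psi_1-\psi_2\in\mathbb{Z}D_k^2(t-t_k)$, and local terms involve only lattice beams, for which
\begin{equation}\label{lattice}
\phi_{k,n_1}-\phi_{k,n_2}+\phi_{k,n_3}=\phi_{k,n_1-n_2+n_3}+2(n_1-n_2)(n_3-n_2)D_k^2(t-t_k).
\end{equation}
However, the indices and the supports may grow: if the amplitudes obey the above restrictions with $W'$ in place of $W$, the $\cN_\psi$ obey them with $100W'^2$.
We fix an integer $M\ge2A^3(A+3)$.
Starting from $W'=4$, we shall apply \eqref{N} at most $2M+4$ times in succession, and we let $W$ be the resulting bound.
It depends only on $A$.

Write $L_\nu:=L_{\phi_\nu}$, $\cN_\nu:=\cN_{\phi_\nu}$.
Let $z_{\nu\nu'}:=\alpha-i\beta\sgn(\xi_\nu-\xi_{\nu'})$ for $\nu'\ne\nu$ and $z_{\nu\nu}:=0$.
The terms of $\cN_\nu$ without a harmonic factor add up to
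\begin{equation}\label{trivial}
(i\xi_\nu+\p_x)\Big[a_\nu\sum_{\nu'}(\K+z_{\nu\nu'})|a_{\nu'}|^2\Big].
\end{equation}
We remove their leading part by writing
\begin{equation}\label{gauge}
a_\nu=e^{\Gamma_\nu}c_\nu,\qquad \p_\nu\Gamma_\nu=G_\nu:=i\xi_\nu\sum_{\nu'\in\cB(\nu)}(\K+z_{\nu\nu'})|a_{\nu'}|^2,\qquad \Gamma_\nu|_{t=0}=0 .
\end{equation}
With $R_\nu:=i\p_x^2a_\nu+\cN_\nu-G_\nu a_\nu$, the equations for $(c,b)$ become
\begin{align}
L_\nu c_\nu&=e^{-\Gamma_\nu}R_\nu,\label{eq:c}\\
b_\psi&=(i\Omega_\psi)^{-1}\big(\cN_\psi-L_\psi b_\psi+i\p_x^2b_\psi\big)=:\Psi_\psi(c,b).\label{eq:b}
\end{align}

We now choose the leading amplitudes.
Let $\eta_1,\eta_3$ be real smooth functions such that $\eta_1=1$ on $[-1,1]$, $\operatorname{supp}\eta_1\subset[-2,2]$, $\operatorname{supp}\eta_3\subset[-\frac1{10},\frac1{10}]$ and $\int\eta_3^2=1$.
Put
\[
\eta_4(y):=\int\eta_1\Big(\frac{2y+r}3\Big)^2\eta_3(r)^2\,dr .
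\]
Then $\eta_4=1$ on $[-1.45,1.45]$, while $|4r-y|/3\le1.15$ on the support of the integrand.
Hence
\begin{equation}\label{profile}
\int\eta_1\Big(\frac{2y+r}3\Big)^2\eta_3(r)^2\,\eta_4\Big(\frac{4r-y}3\Big)dr=\eta_4(y).
\end{equation}
Let $0\le g_j\le1$ be supported in $[y_j^-,y_j^+]$, equal to $1$ on $[2y_j^-,y_j^+/2]$, and satisfy $|g_j^{(p)}|\le C_p(y_j^-)^{-p}$.
With $\Lambda:=\gamma/|\beta|$, we set
\begin{equation}\label{c0}
\begin{gathered}
c_o^0:=f,\qquad c_{P_j}^0:=\sqrt\Lambda\,w_{P_j}g_j(y_j),\qquad c_{j,n}^0:=N_j^{-1}\eta_n(x-X_{j,n})\quad(n=1,3),\\
c_{S_j}^0:=\zeta\theta_jN_jN_{j+1}^{-7}\,\eta_4(x-X_j)\mathbf{1}_{\{t>t_j/2\}},
\end{gathered}
\end{equation}
and $c^0_\nu:=0$ otherwise.
The constants $\theta_j$, with $C^{-j}\le|\theta_j|\le C^j$, will be chosen in Lemma~\ref{lem:first}.
Note that $L_{P_j}=w_{P_j}\p_{P_j}w_{P_j}^{-1}$, so $L_\nu c_\nu^0=0$ apart from the jumps of the signals.
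Each $x$-derivative of $c^0_{P_j}$ gains a factor $(y_j^-t_{j+1})^{-1}\le N_{j-1}^{-1}$.

The weights for $c$ are $\tilde w_\nu:=w_\nu$, except that
\[
\tilde w_{S_j}:=t^{-1/2}N_jN_{j+1}^{-7}\quad\text{on }I_{j+1},\qquad \tilde w_{S_j}:=N_jN_{j+1}^{-7}\quad\text{on }I_j .
\]
We call $(c,b)$ \emph{admissible} if $c-c^0=\cO(t^{1/2}\tilde w)$ and $b=\cO(w)$, componentwise.
For such a pair, $\Phi_\nu(c,b)$ denotes the solution of
\[
L_\nu\Phi_\nu=e^{-\Gamma_\nu}R_\nu,\qquad \Phi_\nu|_{t=0}=c_\nu^0|_{t=0}.
\]
This initial value is zero for the signals, and so does not depend on $\zeta$.

\subsection{Contraction estimates}

The following lemma contains the amplification of the signals.

\begin{lemma}\label{lem:gauge}
For admissible $c$, the system \eqref{gauge} has a unique solution.
For $\nu$ of level $j$,
\[
\Gamma_\nu=\cO(1),\qquad |e^{\Gamma_\nu}|\tilde w_\nu\sim w_\nu,\qquad |e^{\Gamma_{P_j}}|\le1,\qquad |\Gamma_\nu|+|\p_x\Gamma_\nu|\lesssim N_jt^{1-}.
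\]
If $c,c'$ are admissible and $c-c'=\cO(t^r\tilde w)$, $r\geq0$, then $\Gamma-\Gamma'=\cO(t^r)$.
The solution $\Gamma^0$ for $c=c^0$ does not depend on $\zeta$ or on the $\theta_j$.
\end{lemma}

\begin{proof}
Since $\K$ preserves real functions,
\[
\re G_\nu=\beta\xi_\nu\sum_{\nu'\in\cB(\nu)\setminus\{\nu\}}\sgn(\xi_\nu-\xi_{\nu'})|a_{\nu'}|^2 .
\]
This expression is local, and we can determine the real parts successively.
For $t\le t_j/2$ and $\nu\ne S_j$, Lemma~\ref{lem:geometry} gives $\re\Gamma_\nu=0$.
For $t\le t_j/2$ and $\nu=S_j$, it gives
\[
\re G_{S_j}=|\beta|N_j|c_{P_j}|^2=\frac{\gamma}{t+t_{j+1}}\big(g_j(y_j)^2+O(t^{1/2-})\big),\qquad y_j=\frac{d_j+O(1)}{t+t_{j+1}}.
\]
Here $g_j(y_j)=1$ for $8t_{j+1}\le t\le t_j/9$.
Thus $|e^{\Gamma_{S_j}}|\sim(t/t_{j+1})^\gamma$ on $I_{j+1}$.

On $I_j$, the moduli of all amplitudes of level $<j$ are now known.
They determine $\re\Gamma_{P_j}\le0$, and then $\re\Gamma_\nu$ for the plane beams of level $j$.
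Every $\nu'\in\cB(\nu)$ satisfies $|c_{\nu'}|\lesssim\tilde w_{\nu'}$, and $S_j$ does not meet $P_j$ on $I_j$.
By the second bound in \eqref{transversal} and $\sum m_{j'}<\infty$, these real parts therefore change by $O(1)$ on $I_j$.
In view of \eqref{gain}, we obtain $|e^{\Gamma_\nu}|\tilde w_\nu\sim w_\nu$.
The imaginary parts are determined last.

At each of these steps, whose number does not depend on $j$, the densities on the right-hand side are already known to be $\cO(w_{\nu'}^2)$.
By Lemma~\ref{lem:hilbert}, the right-hand side is $\cO(\sum_{\nu'}E_{\nu\nu'})$.
The remaining bounds follow from Lemma~\ref{lem:ray} and \eqref{transport}.
For differences, the same argument applies with an additional factor $t^r$.
Finally, $c^0_{S_j}$ vanishes whenever a beam of level $>j$ is present, so it does not enter any $G_\nu$.
\end{proof}

For a lattice beam $\nu$, let $R_\nu''$ be the sum of the terms of $\cN_\nu$ containing a harmonic of type II.
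Put $R_\nu'':=0$ for the other beams, and $R_\nu':=R_\nu-R_\nu''$.

\begin{lemma}\label{lem:trilinear}
Suppose that $a_\nu=\cO(w_\nu)$ and $b_\psi=\cO(w_\psi)$ for all $\nu,\psi$.
\begin{enumerate}
\item[(i)] The terms of $\Psi_\psi$ without a harmonic factor are $\cO(w_\psi)$, and the other terms are $\cO(tw_\psi)$.
\item[(ii)] $R_\nu'=\cO(w_\nu)$. On $I_k$, $R_\nu''=\cO(|\xi_\nu|N_k^{-6})$, and $R''_\nu$ vanishes unless $|t-t_k|\le W/N_k$.
\end{enumerate}
These bounds hold term by term, after $G_\nu a_\nu$ has been cancelled from \eqref{trivial}.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:hilbert} and the fact that all weights are at most $1$.
The number of terms is $\lesssim t^{0-}$.
The function $i\p_x^2a_\nu$ and the $\p_x$ part of \eqref{trivial} are $\cO(w_\nu)$.
By \eqref{weak}, so is the $i\xi_\nu$ part of \eqref{trivial} minus $G_\nu a_\nu$.
Also, $L_\psi b_\psi-i\p_x^2b_\psi=\cO(\lambda w_\psi)$ by Lemma~\ref{lem:geometry} (iv).
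By \eqref{omega}, the second claim in (i) follows if we show that the terms of $\cN_\psi$ with a harmonic factor are $\cO(\lambda w_\psi)$.
We consider three cases.

\medskip\noindent
\textbf{Case (I)} $t\in I_k'\setminus J_k$.
All frequencies are $\cO(N_k)$.
A term of $\cN_\psi$ without a harmonic factor contains the amplitudes of both beams $\nu,\nu'$ which form $\psi$.
It is $\cO(N_k\min\{w_\nu,w_{\nu'}\})=\cO(N_k^2w_\psi)$, as required.
Any other term of $\cN_\psi$ contains a harmonic of the same pair, and is $\cO(N_kw_\psi)$.
In $\cN_\nu$, a local term with a harmonic factor is $\cO(N_k\cdot N_k^{-1}w_\nu)$.
A nonlocal one comes from $\K(|b_\psi|^2)a_\nu$, and is $\cO(N_k\cdot N_k^{-2}w_\nu)$.

\medskip\noindent
\textbf{Case (II)} $t\in I_k''$.
Write $P=P_{k-1}$ and $S=S_{k-1}$.
We have $w_S\lesssim w_P$ and $N_{k-1}w_P^2\le t^{-1}$.
The terms of $\cN_\psi$ without a harmonic factor are $\cO(t^{-1}w_S)$.
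After division by $\Omega_\psi$ they are $\cO(\lambda^{-1}w_S)=\cO(w_\psi)$.
The local terms with a harmonic factor are $\cO(t^{-1}w_\psi)=\cO(w_S)$, which suffices for $\cN_\psi$, $\cN_P$ and $\cN_S$.

On $T_\nu$, for $\nu$ of level $j$, we have
\[
N_j\K(|b_\psi|^2)=\cO(1).
\]
Indeed $|b_\psi|^2=\cO(tN_{k-1}^{-2})$, and if $j=k$, then $E_S\lesssim(N_kt)^{-1}$ on $T_\nu$.
This treats the nonlocal terms of $\cN_\nu$ with a harmonic factor.
Together with \eqref{weak} and $E_{S\nu'}\lesssim t^{0-}\lambda$, it also shows that the nonlocal terms of $\cN_\psi$, in which $\psi_3=\psi$, are $\cO(\lambda w_\psi)$.

\medskip\noindent
\textbf{Case (III)} $t\in J_k$.
All lattice beams have weight at most $N_k^{-1}$.
We first estimate the summands in \eqref{N}.
A local summand is $\cO(N_k^{-3})$, and it is $\cO(N_k^{-6})$ if it has a harmonic factor.
In a nonlocal summand, $\K(a_{\psi_1}\overline{a_{\psi_2}})$ is $\cO(1)$.
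It is $\cO(N_k^{-3})$ if $\psi_1\ne\psi_2$, and $\cO(N_k^{-6})$ if $\psi_1=\psi_2$ is a harmonic.

For a harmonic $\psi$, the terms of $\cN_\psi$ without a harmonic factor are local, and hence $\cO(N_k^{-2})=\cO(N_k^2w_\psi)$.
In a nonlocal summand, either $\psi_3$ is a harmonic of the same beam as $\psi$, or $\psi_3$ is the phase of that beam and $\psi_1\ne\psi_2$.
In both cases the summand is $\cO(w_\psi)$.
This proves (i).

In a nonlocal summand of $\cN_\nu$ with a harmonic factor, either $\psi_1=\psi_2$ is a harmonic and $\psi_3=\phi_\nu$, or $\psi_1\ne\psi_2$ and $\psi_3$ is a harmonic of $\nu$.
The summand is thus $\cO(N_k^{-7})$ for a lattice beam, and $\cO(N_k^{-6}w_\nu)$ otherwise.
This proves (ii).
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $(c,b)$, $(c',b')$ be admissible, $r\ge1/2$, and $c-c'=\cO(t^r\tilde w)$.
\begin{enumerate}
\item[(i)] $\Psi(c,b)=\cO(w)$. If $b-b'=\cO(t^{r-1/2}w)$, then $\Psi(c,b)-\Psi(c',b')=\cO(t^rw)$.
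\item[(ii)] If $b-b'=\cO(t^rw)$, then $\Phi(c,b)-\Phi(c',b')=\cO(t^{r+1/2}\tilde w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauge}, $a=\cO(w)$ and $a-a'=\cO(t^rw)$.
The terms in Lemma~\ref{lem:trilinear} are multilinear, so (i) follows.

In (ii), the difference of the functions $e^{-\Gamma_\nu}R_\nu'$ is $\cO(t^r\tilde w_\nu)$.
By \eqref{transport}, it contributes $\cO(t^{r+1}\tilde w_\nu)$.
The only exception is $S_j$ on $I_j$, where the factor $\tau^{-1/2}$ in the weight on $I_{j+1}$ leads to $\cO(t^{r+1/2}\tilde w_\nu)$.

The term $R''_\nu$, for $\nu=(k,n)$, acts during a time $O(N_k^{-1})$, on which $\lambda=N_k$.
If $n\ne0$, then $w_\nu\ge N_k^{-5}$, and its contribution is $\cO(t^rN_k^{-1}\tilde w_\nu)$.
If $n=0$, its contribution is $\cO(t_k^rN_{k-1}N_k^{-7})$.
This is $\cO(t^{r+1/2}\tilde w_{S_{k-1}})$ on $I_k$ because of the factor $t^{-1/2}$ in the weight.
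The same bound holds on $I_{k-1}$, where $t_k^r=t_{k-1}^{Ar}\lesssim t^{r+1/2}$.
\end{proof}

\subsection{The resonant interaction}

It remains to check that $c^0$ is an approximate fixed point, that is, that each signal creates the next one.

\begin{lemma}\label{lem:first}
There are constants $\theta_j$, independent of $\zeta$ and with $C^{-j}\le|\theta_j|\le C^j$, such that $b^1:=\Psi(c^0,0)$ and $c^1:=\Phi(c^0,b^1)$ satisfy $c^1-c^0=\cO(t^{1/2}\tilde w)$.
\end{lemma}

\begin{proof}
The estimates in the preceding proof, with $r=0$, cover everything except the contribution of $R''_{k,0}$ to $c^1_{S_{k-1}}$ on $I_{k-1}$.
We compute this contribution in three steps.

\medskip\noindent
\textbf{Step 1.} We claim that for $n=0,1,3,4$,
\begin{equation}\label{constant}
\Gamma^0_{k,n}=\mathrm{const}+\cO(t)\qquad\text{on }Q_n:=T_{k,n}\cap\{|t-t_k|\le W/N_k\}.
\end{equation}
As $\Gamma^0=\cO(1)$, by interpolation it suffices to bound the oscillation on $Q_n$ by $t_k^{1-}$.
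Let $\nu=(k,n)$, and write $G_\nu=i\xi_\nu(V+V')$, where $V$ comes from the lower levels and $V'$ from the pump of the level of $\nu$.
Since $c^0_{S_{k-1}}=0$ on $I_k$, Lemma~\ref{lem:geometry} (iii) gives $|V|+|V'|\lesssim t_k^2$ on $Q_n$.
So the oscillation along the rays in $Q_n$ is $O(t_k^2)$.
It remains to estimate
\[
\p_x\Gamma^0_\nu=i\xi_\nu\int_0^t\p_x(V+V')\,d\tau .
\]

If $n=0$, the ray stays at distance $\gtrsim t_k^{-2}$ from all tubes of $\cB(\nu)$.
Differentiating the kernel of $H$ gains a factor $t_k^2$, and Lemma~\ref{lem:ray} applies.

Let $n=1,3,4$.
For $V$ we use $2\xi_\nu\p_xV=\p_\nu V-\p_tV$.
The first term integrates to $O(t_k^2)$, by the above bound on $Q_n$ and Lemma~\ref{lem:geometry} (i) at $t=0$.
The densities in $V$ are the explicit functions $|c^0_{\nu'}|^2$, and $\p_t|c^0_{\nu'}|^2=\cO(N_{k-1}w_{\nu'}^2)$.
Hence $\int|\p_tV|\,d\tau\lesssim t^{0-}N_{k-1}/N_k$ by Lemma~\ref{lem:ray}.
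For $n=1,3$, the contribution of $V'$ is $\lesssim t^{0-}m_k$ by \eqref{transversal}.
For $n=4$ we have
\[
|\p_xV'|\lesssim\tau^{0-}w_{P_k}^2N_{k-1}^{-1}.
\]
This follows for $\tau\le t_k/2$ from the slow variation of $c^0_{P_k}$, and for $\tau>t_k/2$ from Lemma~\ref{lem:geometry} (ii).
The contribution is then $\lesssim t^{0-}N_{k-1}^{-1}$, which proves \eqref{constant}.

\medskip\noindent
\textbf{Step 2.}
Write $a_n:=e^{\Gamma^0_{k,n}}c^0_{k,n}$ and $\kappa:=N_{k-1}/D_k\ll1$.
On $J_k$, only $a_1,a_3,a_4$ are non-zero.
By Case (III) above, the terms of $R''_{k,0}$ with at least two harmonic factors are $\cO(N_{k-1}N_k^{-7})$.
The terms with one harmonic factor are quintic in $a_1,a_3,a_4$.
Let $p_n$ be the number of factors $a_n$ minus the number of factors $\bar a_n$ in such a term.
Its phase is $\phi_{k,0}$ exactly when
\[
\sum p_n=1,\qquad \sum np_n=\sum n^2p_n=0,
\]
that is, $(p_1,p_3,p_4)=(2,-2,1)$.
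So only the monomial $a_1^2\bar a_3^2a_4$ occurs.

In computing its coefficient, we may replace $i\p_x\psi+\p_x$ by $i\p_x\psi$ in \eqref{N}, at the cost of an error $\cO(N_k^{-6})$.
By \eqref{eq:b}, the harmonic $\phi_{k,n}+hD_k^2(t-t_k)$ then has as its amplitude $(\kappa+n)/(hD_k)$ times the sum in \eqref{N}.
By \eqref{lattice}, four harmonics contribute.
The last column below gives their contributions to the sum in $\cN_{k,0}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
(n,h)&D_k\,b&\text{contribution}\\ \hline
(-1,8)&\frac18(\kappa-1)\bar z\,a_1^2\bar a_3&(z+\bar z)\,b\,\bar a_3a_4\\
(2,-4)&-\frac14(\kappa+2)(z+\bar z)\,a_1\bar a_3a_4&2\bar z\,b\,\bar a_3a_1\\
(5,8)&\frac18(\kappa+5)z\,a_3^2\bar a_1&2\bar z\,a_1\bar b\,a_4\\
(2,2)&\frac12(\kappa+2)\bar z\,a_3^2\bar a_4&\bar z\,a_1^2\,\bar b
\end{array}
\]
Their sum is $D_k^{-1}\mathfrak{c}_k\,a_1^2\bar a_3^2a_4$, where
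\begin{equation}\label{coefficient}
\begin{aligned}
\mathfrak{c}_k&=\bar z\Big[\frac{\kappa-1}8(z+\bar z)-\frac{\kappa+2}2(z+\bar z)+\frac{\kappa+5}4\bar z+\frac{\kappa+2}2z\Big]\\
&=\frac{\kappa-1}8\,\bar z(z-\bar z)=\frac{i\beta(1-\kappa)(\alpha+i\beta)}4 .
\end{aligned}
\end{equation}
As $\beta\ne0$, we have $|\mathfrak{c}_k|\sim1$.
We have shown that
\[
R''_{k,0}=iN_{k-1}D_k^{-1}\mathfrak{c}_k\,a_1^2\bar a_3^2a_4+\cO(tN_{k-1}N_k^{-6}).
\]

\medskip\noindent
\textbf{Step 3.}
By \eqref{constant} and Lemma~\ref{lem:gauge}, there are constants $e_n$ of modulus $\sim1$, independent of $\zeta$ and the $\theta_j$, such that on the sets $Q_n$
\begin{gather*}
e^{-\Gamma^0_{k,0}}=e_0+\cO(t),\qquad N_ka_n=e_n\eta_n(x-X_{k,n})+\cO(t)\quad(n=1,3),\\
N_ka_4=\zeta\theta_ke_4\eta_4(x-X_{k,4})+\cO(t).
\end{gather*}
We integrate $e^{-\Gamma^0_{k,0}}R''_{k,0}$ along the ray $x=X_{k-1}(t)+y$, using the variable $r=y-6D_k(t-t_k)$.
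The arguments of $\eta_1,\eta_3,\eta_4$ become $(2y+r)/3$, $r$ and $(4r-y)/3$.
By \eqref{profile}, the integral equals
\[
N_{k-1}N_k^{-7}\big(\zeta\theta_k\vartheta_k\eta_4(y)+\cO(t_k)\big),\qquad \vartheta_k:=\frac{i\mathfrak{c}_kN_k^2}{6D_k^2}e_0e_1^2\bar e_3^2e_4 .
\]
Since $|\vartheta_k|\sim1$, we may set $\theta_1:=1$ and $\theta_k:=\theta_{k-1}/\vartheta_k$.
The main term then coincides with $c^0_{S_{k-1}}$ on $I_{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Put $b^0:=0$, $b^{\ell+1}:=\Psi(c^\ell,b^\ell)$ and $c^{\ell+1}:=\Phi(c^\ell,b^{\ell+1})$.
By Lemmas~\ref{lem:contraction} and \ref{lem:first} and induction, all these pairs are admissible, and
\[
c^{\ell+1}-c^\ell=\cO(t^{(\ell+1)/2}\tilde w),\qquad b^{\ell+1}-b^\ell=\cO(t^{\ell/2}w)\qquad(0\le\ell\le M).
\]
We define $U$ by \eqref{ansatz} and \eqref{gauge} with $(c,b)=(c^M,b^{M+1})$.

Consider first the error made in replacing $\K$ by a constant $\K_\chi$.
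Here $\chi$ is at most quadratic in $x$, with $|\p_x\chi|\gtrsim t^{-2}$ and $|\p_x^2\chi|\lesssim t^{-1}$, and $\rho:=a_{\psi_1}\overline{a_{\psi_2}}=\cO(1)$.
The tubes have total width $\lesssim N_k$.
For $\xi$ of sign opposite to $\p_x\chi$, integration by parts bounds the Fourier transform of $\rho e^{i\chi}$ by $C_pN_kt^{0-}(t^{-2}+|\xi|)^{-p}$ for every $p$.
Thus $(\K-\K_\chi)(\rho e^{i\chi})$ is smaller than any power of $t$ in $H^1$, and so is its contribution to $F$ in $L^2$.
The rest of $F$ is
\[
\sum_\nu e^{\Gamma_\nu}L_\nu(c^M_\nu-c_\nu^{M+1})e^{i\phi_\nu}+\sum_\psi i\Omega_\psi\big(\Psi_\psi(c^M,b^M)-\Psi_\psi(c^M,b^{M+1})\big)e^{i\psi}.
\]
On $I_k$, its $L^2$ norm is $\lesssim N_k^3t^{M/2}\le N_k^{-A}=N_{k+1}^{-1}$, by \eqref{poly} and the choice of $M$.

For $t\in I_k\setminus\tilde J_k$, let $U_j$ be the part of $U$ of level $j$, the harmonics being counted in level $k-1$.
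By admissibility and Lemma~\ref{lem:gauge},
\begin{equation}\label{levelL2}
\|U_j\|_{L^2}+N_j^{-1}\|\p_xU_j\|_{L^2}\lesssim m_j^{1/2}.
\end{equation}
The functions $c^M_\nu$ and $\Gamma_\nu$ are continuous in time, and no harmonic is present near $t=t_k/2$.
So the jump of $U$ at $t_k/2$ consists of the removal of $U_{k+1}$.
This proves (i).

Let $u_0:=\sum_\nu(c^0_\nu e^{i\phi_\nu})|_{t=0}$, which is independent of $\zeta$.
By \eqref{c0}, its parts of level $j\ge1$ satisfy \eqref{levelL2} with a constant independent of $N_0$.
Hence
\[
\|u_0-f\|_{H^\sigma}\le C\sum_{j\ge1}N_j^\sigma m_j^{1/2}=C\sum_{j\ge1}N_j^{\sigma-\frac12+\frac3{2A}},
\]
which is less than $\varepsilon$ for large $N_0$.
For fixed $j$, Lemma~\ref{lem:gauge} shows that $U_j(t_k/2+0)$ converges in $H^1$ to the level $j$ part of $u_0$.
Now (ii) follows from \eqref{levelL2} by dominated convergence.

For $2t_k<t<3t_k$, the tube of $S_k$ meets no other tube.
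On it,
\[
U^\zeta e^{-i\phi_k}=e^{\Gamma^0_{S_k}}\tilde w_{S_k}\big(\zeta\theta_k\eta_4(x-X_k)+\cO(t^{1/2})\big),\qquad |e^{\Gamma^0_{S_k}}|\tilde w_{S_k}\sim N_k^{-1}.
\]
Since $|\theta_k|\ge C^{-k}\gg t_k^{1/4}$ for large $k$, we obtain (iii).
\end{proof}

\section{Energy estimate}\label{sec:energy}

\subsection{Estimate on the difference}

We first show that the error can be controlled in $L^2$ alone.
The favorable sign of the kinetic term in difference estimates was already exploited in \cite[Appendix]{KT-gauge}.
Here the dissipation also absorbs a term which is cubic in the error.

Let $\Pi_R$ be a smooth Fourier cut-off to $|\xi|\le2R$, whose symbol is even, takes values in $[0,1]$, and equals $1$ for $|\xi|\le R$.
Put
\[
\mu(t):=\big\|\p_x\K|U|^2\big\|_{L^\infty}+4\sup_{R\ge1,\ \|v\|_{L^2}=1}\Big|\int\K\Pi_R\big(\re(\bar Uv)\big)\re(v\,\p_x\bar U)\,dx\Big| .
\]

\begin{lemma}\label{lem:difference}
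Let $u$ be a smooth solution, $v:=u-U$, and $R:=1+\|\p_xU\|_{L^\infty}^2$.
On each $I_k$,
\[
\frac d{dt}\|v\|_{L^2}^2\le\big(\mu+C+CR\|v\|_{L^2}\big)\|v\|_{L^2}^2+2\|F\|_{L^2}\|v\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Put $\varrho:=|u|^2-|U|^2$ and $q:=\re(v\,\p_x\bar U)$.
We have
\[
\p_tv=i\p_x^2v+\p_x\big(\K(|U|^2)v+(\K\varrho)u\big)-F,\qquad 2\re(u\,\p_x\bar v)=\p_x\varrho-2q .
\]
Integration by parts and $\p_xH=|\p_x|$ give
\[
\frac d{dt}\|v\|_{L^2}^2=\int\big(\p_x\K|U|^2\big)|v|^2-|\beta|\big\||\p_x|^{1/2}\varrho\big\|_{L^2}^2+2\int q\,\K\varrho-2\re\int F\bar v .
\]
In the third term, we decompose
\[
\varrho=2\Pi_R\re(\bar Uv)+\Pi_R|v|^2+(1-\Pi_R)\varrho .
\]
The first part is accounted for by $\mu$.
The other two have $L^2$ norms at most $CR^{1/2}\|v\|_{L^2}^2$ and $R^{-1/2}\||\p_x|^{1/2}\varrho\|_{L^2}$.
Since $\|q\|_{L^2}\le R^{1/2}\|v\|_{L^2}$, Young's inequality completes the proof.
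\end{proof}

The next lemma uses the separation of the levels in space: their growth rates enter through a maximum, and not through a sum.

\begin{lemma}\label{lem:mu}
For large $k$, we have $\|\p_xU\|_{L^\infty}\le N_k$ on $I_k$, and
\[
\int_{I_k}\mu\,dt\le\frac{128|z|}{|\beta|}\log N_k+C .
\]
\end{lemma}

\begin{proof}
As $t\to0$, we have $|a_{P_j}|\le(\sqrt\Lambda+o(1))w_{P_j}$ uniformly in $j$.
The amplitudes of the plane beams of level $j$ are $\cO(N_j^{-1})$; for $S_{k-1}$ this holds because $c_{S_{k-1}}=\cO(t^{1/2}\tilde w)$ on $I_k$.
The harmonics are $\cO(N_k^{-1})$ on $I_k'$ and $\cO(N_{k-1}^{-1})$ on $I_k''$.
All amplitudes are $\cO(1)$.
Consequently, on $I_k$,
\[
\|U\|_{L^\infty}\lesssim t^{0-},\qquad \|\p_xU\|_{L^\infty}\lesssim(N_k/t)^{1/2},
\]
and on $I_k\setminus\tilde J_k$, for large $k$ and all $j\le k$,
\begin{equation}\label{levelsup}
\|U_j\|_{L^\infty}\le2\Big(\frac\Lambda{N_jt}\Big)^{1/2},\qquad \|\p_xU_j\|_{L^\infty}\le2\Big(\frac{\Lambda N_j}t\Big)^{1/2}.
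\end{equation}
We shall use the elementary inequality
\[
\|Hg\|_{L^\infty}\lesssim(1+\|g\|_{L^\infty})\log(2+\|g\|_{H^1}).
\]
It gives $\mu\lesssim t^{0-}(N_k/t)^{1/2}$, so that the integral of $\mu$ over $\tilde J_k$ is bounded.

Let $t\in I_k\setminus\tilde J_k$.
The oscillating terms of $|U|^2$ have frequencies $O(N_{k-2}^3)$ and amplitudes $\cO(N_{k-1}^{-1})$.
Thus $\|\p_x\K|U|^2\|_{L^\infty}\lesssim t^{0-}$.
In the second term of $\mu$, we insert $U=\sum U_j$ in both factors.
The $U_j$ have disjoint supports, and $\K\Pi_R$ has norm at most $|z|$ on $L^2$.
By \eqref{levelsup}, the diagonal terms contribute at most $16|z|\Lambda/t$.

The kernel of $\K\Pi_R$ is $O(|x|^{-1})$ uniformly in $R$, since its symbol has bounded variation.
By \eqref{levelL2} and Lemma~\ref{lem:geometry} (i), the off-diagonal terms contribute
\[
\lesssim\sum_{j'<j\le k}\frac{m_j^{1/2}m_{j'}^{1/2}}{|t-t_j|}.
\]
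The integral of this sum over $I_k\setminus\tilde J_k$ is $\lesssim\sum_jm_j^{1/2}\log N_j<\infty$.
Finally, $\Lambda\le8A^2/|\beta|$ and $\int_{I_k}t^{-1}dt\le\log N_{k-2}=A^{-2}\log N_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $v(t):=u_K^\zeta(t-t_K/2)-U^\zeta(t)$.
We show by downward induction on $k$ that
\begin{equation}\label{induction}
\|v(t_k/2+0)\|_{L^2}\le N_{k+1}^{-1/3},\qquad k_0\le k\le K.
\end{equation}
For $k=K$, the left-hand side is zero.
Assume \eqref{induction} for some $k\ge k_0$.
As long as $\|v\|_{L^2}\le N_k^{-2}$ on $I_k$, Lemmas~\ref{lem:difference} and \ref{lem:mu} and Gronwall's inequality yield
\[
\|v(t)\|_{L^2}\le CN_k^{64|z|/|\beta|-A/3}\le CN_k^{-36},
\]
where $C$ does not depend on $k$ or $K$.
If $k_0$ is large, a continuity argument gives $\|v\|_{L^2}\le N_k^{-3}$ on all of $I_k$, which is the asserted estimate.
After the jump at $t_{k-1}/2$, the norm is at most $N_k^{-3}+Cm_k^{1/2}\le N_k^{-1/3}$.
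This closes the induction.
\end{proof}

\subsection{The dissipation law and strong convergence}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Since $H^\sigma\subset L^6$, the functions $\K(|u_K|^2)u_K$ are bounded in $L^\infty_tL^2_x$, and $\p_tu_K$ is bounded in $L^\infty_tH^{-2}_x$.
Along a subsequence, $u_K\to u$ in $C([0,T];L^2_{\mathrm{loc}})$, where
\[
u\in L^\infty([0,T];H^\sigma)\cap\mathrm{Lip}([0,T];H^{-2})\subset C([0,T];H^s).
\]
For each $t$, $|u_K|^2$ converges weakly in $L^2$ to $\rho:=|u|^2$.
Hence $u$ solves \eqref{kdnls}.
By \eqref{mass} for $u_K$, both $\rho$ and $V:=\K\rho$ belong to $L^2([0,T];H^{1/2})$.

To prove \eqref{mass} for $u$, we apply the $L^8_tL^4_x$ Strichartz estimate on short intervals, as in \cite{KTz03}.
On an interval of length $N^{-3/2}$, the dyadic piece of $u$ at frequency $N$ has $L^8_tL^4_x$ norm $\lesssim N^{-\sigma}+N^{-3/2}N\lesssim N^{-\sigma}$.
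On $[0,T]$, its norm is therefore $\lesssim N^{-\sigma'}$, where $\sigma':=\sigma-3/16>1/4$.
It follows that
\[
\|u(t,x+y)-u(t,x)\|_{L^4_{t,x}}\lesssim|y|^{\sigma'}.
\]
We now use the commutator argument of \cite{CET}.
Denoting mollification in $x$ at scale $\varepsilon$ by a subscript, we have
\[
\frac d{dt}\|u_\varepsilon\|_{L^2}^2=\beta\big\||\p_x|^{1/2}\rho_\varepsilon\big\|_{L^2}^2+\int\p_xV_\varepsilon\big(|u_\varepsilon|^2-\rho_\varepsilon\big)-2\re\int\big((Vu)_\varepsilon-V_\varepsilon u_\varepsilon\big)\p_x\bar u_\varepsilon .
\]
A commutator $(gg')_\varepsilon-g_\varepsilon g'_\varepsilon$ is an average of products of increments of $g$ and $g'$ over distances $O(\varepsilon)$.
Thus, in space-time norms,
\begin{gather*}
\|\p_xV_\varepsilon\|_{L^2}\lesssim\varepsilon^{-1/2},\qquad \big\||u_\varepsilon|^2-\rho_\varepsilon\big\|_{L^2}\lesssim\varepsilon^{2\sigma'},\\
\|(Vu)_\varepsilon-V_\varepsilon u_\varepsilon\|_{L^{4/3}}\lesssim\varepsilon^{1/2+\sigma'},\qquad \|\p_xu_\varepsilon\|_{L^4}\lesssim\varepsilon^{\sigma'-1}.
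\end{gather*}
The time integrals of the last two terms are $O(\varepsilon^{2\sigma'-1/2})$, and we obtain \eqref{mass} as $\varepsilon\to0$.

Finally, let $\tau_K\to t$ in $[0,T]$.
Then $u_K(\tau_K)\rightharpoonup u(t)$ in $L^2$.
By \eqref{mass} for $u_K$ and for $u$, and the weak lower semicontinuity of the dissipation,
\[
\limsup_{K\to\infty}\|u_K(\tau_K)\|_{L^2}\le\|u(t)\|_{L^2}.
\]
So the convergence is strong, which means that $u_K\to u$ in $C([0,T];L^2)$.
Interpolation with the $H^\sigma$ bound gives convergence in $C([0,T];H^s)$.
\end{proof}

\end{document}
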